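# Pairs of periodic orbits with large homology difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count pairs of closed orbits of an Anosov flow with lengths at most $T$ and homology classes differing by $\beta$. We obtain an asymptotic formula, with an error term, which is uniform until $\beta/T$ comes within $C\log\log T/\log T$ of the boundary of the set of possible values. For $C^1$ flows this range is best possible.

## 0. Introduction

Let $\phi_t:M\to M$ be a transitive $C^1$ Anosov flow, with topological entropy $h$, on a compact manifold with first Betti number $k\ge1$. We identify $H_1(M,\mathbb Z)/\text{torsion}$ with $\mathbb Z^k$ and write $l(\gamma)$ and $[\gamma]$ for the length and class of a prime periodic orbit $\gamma$. Each invariant probability measure $\mu$ has a winding cycle $\Phi_\mu\in\mathbb R^k$, and these cycles form a compact convex set $\mathcal B_\phi$.

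Asymptotic formulae are known for the number of orbits in a fixed class [8], [19] and in a class growing linearly with the length [2], [9]. There are also error terms [1], [14] and a local limit theorem [20]. In these results the class, divided by the length, stays in a fixed compact subset of $\operatorname{int}\mathcal B_\phi$.

Our subject is the function
$$\pi_2^\beta(T)=\#\{(\gamma,\gamma'):\ l(\gamma),l(\gamma')\le T,\ [\gamma]-[\gamma']=\beta\}.$$
Extending work of Risager on hyperbolic surfaces [16], Risager and Sharp [17] proved that, for fixed $\beta$,
$$\pi_2^\beta(T)\sim\mathcal C(\phi)\frac{e^{2hT}}{T^{2+k/2}}.\tag{1}$$
They observed that this is uniform for $|\beta|=o(\sqrt T)$, and asked for a version uniform in $\beta$. We give such a version and determine how far it can extend.

We assume throughout that *$\mathcal B_\phi$ has non-empty interior*. This property is also used in [17], where it is needed to define $\mathcal C(\phi)$. It says that $l(\gamma)$ is not a linear function of $[\gamma]$. It holds whenever $0\in\mathcal B_\phi$, and for $k=1$ it is equivalent to weak-mixing.

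Since $[\gamma]/l(\gamma)\in\mathcal B_\phi$, we have $\pi_2^\beta(T)=0$ unless $\beta/T$ lies in the convex body
$$\mathcal D_\phi=\{t\rho-t'\rho':\ 0\le t,t'\le1,\ \rho,\rho'\in\mathcal B_\phi\}.$$
Let $d(\rho)$ be the distance from $\rho$ to the complement of $\mathcal D_\phi$. Let $\mathfrak p(\xi)=\sup_\mu\{h_\phi(\mu)+\langle\xi,\Phi_\mu\rangle\}$ be the pressure function. For $d(\rho)>0$ set
$$H(\rho)=\min_{\xi\in\mathbb R^k}\Big(\max\{\mathfrak p(\xi),0\}+\max\{\mathfrak p(-\xi),0\}-\langle\xi,\rho\rangle\Big).$$
Let $\xi$ be the minimiser for $\rho=\beta/T$, and put
$$p_\pm=\mathfrak p(\pm\xi),\qquad v_\pm=(\nabla\mathfrak p)(\pm\xi),\qquad V_\pm=(\nabla^2\mathfrak p)(\pm\xi).$$
As $\pi_2^\beta=\pi_2^{-\beta}$, we choose the sign of $\beta$ so that $p_+\ge p_-$. By Lemma 1 below, $\xi$ is unique and
$$\beta/T=v_+-\tau v_-,\qquad0\le\tau\le1,\tag{2}$$
where $\tau=1$ if $p_->0$ and $\tau=0$ if $p_-<0$. Finally, let $G(t)$ be the density of the centred Gaussian distribution with covariance $TV_++tV_-$, evaluated at $(t-\tau T)v_-$.

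**Theorem 1.** *There exist $C_0,c>0$ such that, uniformly for large $T$ and all $\beta\in\mathbb Z^k$ with*
$$d:=d(\beta/T)\ge C_0\frac{\log\log T}{\log T},$$
*we have*
$$\pi_2^\beta(T)=\frac{e^{Tp_+-\langle\xi,\beta\rangle}}{Tp_+}\left(G(0)\sum_{l(\gamma)\le T^{1/3}}e^{-\langle\xi,[\gamma]\rangle}+\int_{T^{1/3}}^TG(t)\frac{e^{tp_-}}t\,dt\right)\big(1+O(T^{-cd})\big).\tag{3}$$
*This remains true with $\pi_2^\beta(T')$ on the left, for $|T'-T|\le1/T$.*

On compact subsets of $\operatorname{int}\mathcal D_\phi$ the error term saves a power of $T$. Formula (3) covers three different regimes and the transitions between them.

**Theorem 2.** *Fix $\epsilon>0$ and put $V=V_++\tau V_-$. In the range of Theorem 1,*
$$\pi_2^\beta(T)=\frac{\mathcal K\,e^{TH(\beta/T)}}{(2\pi)^{k/2}p_+\sqrt{\det V}\;T^{1+k/2}}\big(1+O_\epsilon(T^{-cd})\big)$$
*in each of the following cases:*

(i) *$p_-\ge\epsilon$, with $\mathcal K=1/(Tp_-)$;*

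(ii) *$p_-=0$ and $\epsilon\le\tau\le1-\epsilon$, with $\mathcal K=\tau^{-1}\big(2\pi/(T\langle v_-,V^{-1}v_-\rangle)\big)^{1/2}$;*

(iii) *$p_-\le-\epsilon$, with $\mathcal K=\sum_\gamma e^{-\langle\xi,[\gamma]\rangle}<\infty$.*

*If $0\in\operatorname{int}\mathcal B_\phi$ and $\epsilon$ is small, then* (i) *always applies. If $0\notin\mathcal B_\phi$, then each case occurs on a non-empty open set of values of $\beta/T$.*

Thus the power of $T$, which is the same for all flows in (1), ceases to be universal when $\beta$ has size $T$. The three cases correspond to $\gamma'$ having length near $T$, length near $\tau T$, and bounded length.

**Corollary 1.** *Let $\|\beta\|^2=\langle\beta,\nabla^2\mathfrak p(0)^{-1}\beta\rangle$. For $|\beta|\le T^{3/4}$,*
$$\pi_2^\beta(T)=\mathcal C(\phi)\frac{e^{2hT}}{T^{2+k/2}}\,e^{-\|\beta\|^2/4T}\big(1+O(T^{-c}+|\beta|^4T^{-3})\big).$$

**Corollary 2.** *Consider closed geodesics on a compact negatively curved manifold with first Betti number $k\ge1$ and stable norm $\|\cdot\|_{\rm st}$. Then $\pi_2^\beta(T)=0$ if $\|\beta\|_{\rm st}>2T$. Uniformly for $\|\beta\|_{\rm st}\le2T(1-C\log\log T/\log T)$,*
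$$\pi_2^\beta(T)\sim\frac{e^{2T\mathfrak p(\xi)-\langle\xi,\beta\rangle}}{(4\pi)^{k/2}\,\mathfrak p(\xi)^2\sqrt{\det\nabla^2\mathfrak p(\xi)}\;T^{2+k/2}},\qquad\text{where }\nabla\mathfrak p(\xi)=\frac\beta{2T}.$$

The range in Theorem 1 cannot be enlarged, except in the value of $C_0$.

**Theorem 3.** *Let $0<\Psi(T)=o(\log\log T/\log T)$. There is a transitive $C^1$ Anosov flow on a $3$-manifold, with $k=1$ and $\operatorname{int}\mathcal B_\phi\neq\emptyset$, and there are sequences $T_n\to\infty$ and $\beta_n$, such that $d(\beta_n/T_n)\ge\Psi(T_n)$ and*
$$\pi_2^{\beta_n}(T_n+e^{-T_n})>2\,\pi_2^{\beta_n}(T_n-e^{-T_n}).$$
*If $\Psi(T)=o(1/\log T)$, the flow may be taken to be $C^\infty$.*

We do not know whether the factor $\log\log T$ is needed for $C^\infty$ flows.

We use the exponential tilting of [2], [9], [19], together with resolvent estimates of the kind introduced by Dolgopyat [7] and applied to orbit counting in [14], [15]. The new difficulty is that $\xi\to\infty$ at the boundary, so every estimate must be explicit in $\xi$. Section 1 contains background and Section 2 contains these estimates. We prove Theorems 1 and 2 in Section 3 and Theorem 3 in Section 4.

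## 1. Anosov Flows and Homology

In Sections 1–3, $C$ and $c$ are positive constants which depend only on the flow and may change from line to line. We write $O(T^{-\infty})$ for a quantity which is $O(T^{-A})$ for every $A$, and $S_n$ for Birkhoff sums.

The function $\mathfrak p$ is real analytic and convex, and $\mathfrak p(0)=h$. Its Hessian is positive definite; Lemma 6 gives a quantitative form of this. The gradient $\nabla\mathfrak p(\xi)\in\operatorname{int}\mathcal B_\phi$ is the winding cycle of an equilibrium state, which has positive entropy.

**Lemma 1.** *If $d(\rho)>0$, the minimiser $\xi$ exists, is unique, and satisfies $|\xi|\le2h/d(\rho)$. If $p_+\ge p_-$, then $p_+\ge h$ and (2) holds.*

*Proof.* Put $\mathfrak q(\xi)=\max\{\mathfrak p(\xi),0\}+\max\{\mathfrak p(-\xi),0\}$. By convexity, $\mathfrak p(\xi)+\mathfrak p(-\xi)\ge2h$. Hence $p_+\ge h$, and $\mathfrak q$ is the maximum of the strictly convex functions $\mathfrak p(\xi)$, $\mathfrak p(-\xi)$ and their sum. So $\mathfrak q$ is strictly convex.

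Also, $\mathfrak q$ dominates the support function of $\mathcal D_\phi$, so $\mathfrak q(\xi)-\langle\xi,\rho\rangle\ge d(\rho)|\xi|$. As $\mathfrak q(0)=2h$, this gives existence and the bound. Equation (2) says that $\rho$ is a subgradient of $\mathfrak q$ at $\xi$. ∎

We use the following standard facts [3], [4], [12].

The flow is a finite-to-one Hölder factor of a suspension flow over a mixing subshift of finite type. There is a closed nowhere dense set $\partial\subset M$ such that every closed orbit not contained in $\partial$ has a unique lift, of the same length. We call the closed orbits contained in $\partial$, and their lifts, *exceptional*. Their codings omit some fixed word $\mathbf w_*$.

After adding coboundaries we may work on the one-sided shift $\sigma:\Sigma\to\Sigma$. Points which first differ in place $n\ge0$ are at distance $\alpha^n$, where $0<\alpha<1$. There are a Lipschitz function $r>0$ and a function $f(x)=f(x_0,x_1)\in\mathbb Z^k$ such that the closed orbit coded by $x=\sigma^nx$ has length $S_nr(x)$ and class $S_nf(x)$. The function $\langle\xi,f\rangle-\mathfrak p(\xi)r$ has pressure zero.

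Fix a ball $\mathcal O$ at positive distance from $\partial$. By concatenating words, any two $\epsilon$-balls can be joined by an orbit segment of length $O(\log(1/\epsilon))$ which passes through $\mathcal O$.

Finally, we use the closing lemma in the following form. Take a cycle of at most four orbit segments, with lengths bounded below, each ending within $\epsilon$ of the start of the next. It is $O(\epsilon)$-shadowed by a closed orbit, not necessarily prime, in the same homology class and of the same length up to $O(\epsilon)$.

The next lemma combines Plante's analysis of joint integrability [13] with a device used by Otal for geodesic flows [10].

**Lemma 2.** *For all small $\delta>0$ there are non-exceptional closed orbits $\gamma_1,\gamma_2,\gamma_3$, not necessarily prime, of length $O(\log(1/\delta))$, such that*
$$[\gamma_1]+[\gamma_2]=[\gamma_3],\qquad\delta\le|l(\gamma_1)+l(\gamma_2)-l(\gamma_3)|\le2\delta.$$

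*Proof.* Let $W^s,W^u$ denote local strong stable and unstable manifolds. Given $x_1\in W^s(x_2)$ and $x_3\in W^u(x_2)$, there are a unique small $\Delta$ and a unique point $x_4\in W^s(x_3)\cap W^u(\phi_\Delta x_1)$. The number $\Delta$ depends continuously on the points, and vanishes when $x_3=x_2$.

Suppose that $\Delta=0$ for all small quadrilaterals. Near a point $x$, write $y=\phi_{t_x(y)}y''$ with $y''\in W^s(y')$ and $y'\in W^u(x)$. The function $t_x$ increases at unit speed along the flow. It is constant on strong stable leaves and, because $\Delta=0$, on strong unstable leaves. So the differences $t_x-t_{x'}$ are locally constant. They define a class $\omega\in H^1(M,\mathbb R)$ with $\langle\omega,[\gamma]\rangle=l(\gamma)$ for all $\gamma$. Since periodic measures are dense, $\mathcal B_\phi$ lies in a hyperplane, a contradiction.

Moving $x_3$ towards $x_2$, we can therefore arrange that $|\Delta|=3\delta/2$. Let $\epsilon=c\delta$ and $n=C\log(1/\delta)$. Set $I_1=\phi_{[\Delta-n,n]}x_1$, and $I_j=\phi_{[-n,n]}x_j$ for $j=2,3,4$. Up to $\epsilon$, the pairs $I_1,I_2$ and $I_3,I_4$ have common end points, while the pairs $I_2,I_3$ and $I_1,I_4$ have common initial points.

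Join the end of $I_2$ to its start, up to $\epsilon$, by a segment $J$ through $\mathcal O$. Do the same for $I_4$ with a segment $J'$. Let $\gamma_1,\gamma_2,\gamma_3$ shadow $I_2J$, $I_4J'$ and $I_1JI_3J'$. Then
$$l(\gamma_1)+l(\gamma_2)-l(\gamma_3)=\Delta+O(\epsilon).$$
The class $[\gamma_1]+[\gamma_2]-[\gamma_3]$ is represented by $I_2+I_4-I_1-I_3$, closed up by the images under $\phi_{\pm n}$ of the sides of the quadrilateral. Letting $n$ decrease to $0$ deforms this cycle into a small ball, so the class is zero. ∎

For $b\in\mathbb R$ and $\theta\in[-\pi,\pi]^k$, write $\chi=\langle\theta,f\rangle-br$ and $\Theta=\min\{1,|b|+|\theta|\}$.

**Lemma 3.** *There is a point $x=\sigma^nx$ with $n\le C\log(2+|b|)$ and $|e^{iS_n\chi(x)}-1|\ge c\Theta$.*

*Proof.* The classes of closed orbits generate $\mathbb Z^k$ [11]. So do those of non-exceptional orbits. Indeed, if $J$ passes through $\mathcal O$ and starts and ends near a point of $\gamma$, then the classes of the orbits shadowing $J$ and $\gamma J$ differ by $[\gamma]$.

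Hence one of a fixed finite set of periodic points satisfies $|e^{i\langle\theta,S_nf(x)\rangle}-1|\ge c|\theta|$. This settles the case $|b|\le c_1|\theta|$, for a small $c_1>0$.

Otherwise, apply Lemma 2 with $\delta=c/(1+|b|)$. The signed sum of the three phases does not involve $\theta$, and has modulus between $c\min\{1,|b|\}$ and $1$. So one of the three orbits will do. ∎

## 2. Transfer Operators and Weighted Orbit Sums

Fix $\Lambda\ge1$ and $\xi\in\mathbb R^k$ with $|\xi|\le\Lambda$, and put $p=\mathfrak p(\xi)$. We use the norm $\|w\|=\|w\|_\infty+\operatorname{Lip}(w)$ for functions on $\Sigma$.

The potential $\langle\xi,f\rangle-pr$ has norm $O(\Lambda)$. Let $e^u$ be the positive eigenfunction of its transfer operator. The usual construction [12, Chapter 2] gives $\operatorname{Lip}(u)=O(\Lambda)$ on each $1$-cylinder, and mixing then shows that $u$ has oscillation $O(\Lambda)$. Thus $\psi=\langle\xi,f\rangle-pr+u-u\circ\sigma$ has norm $O(\Lambda)$. Define
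$$\mathcal L_{s,z}w(x)=\sum_{\sigma y=x}e^{\psi(y)+\langle z-\xi,f(y)\rangle-(s-p)r(y)}w(y),\qquad\mathcal L=\mathcal L_{p,\xi},$$
so that $\mathcal L1=1$.

If $x_0=y_0$ and $\mathbf a$ is a word of length $n$, then $|S_n\psi(\mathbf ax)-S_n\psi(\mathbf ay)|\le C\Lambda\operatorname{dist}(x,y)$. Using also $|e^a-e^{a'}|\le(e^a+e^{a'})|a-a'|$, we obtain
$$\sum_{|\mathbf a|=n}\sup_{[\mathbf a]}e^{S_n\psi}\le e^{C\Lambda},\tag{4}$$
$$\operatorname{Lip}(\mathcal L^n_{p+ib,\xi+i\theta}w)\le K\|w\|_\infty+\alpha^n\operatorname{Lip}(w),\qquad K=C(\Lambda+|b|).\tag{5}$$
Give a closed orbit the weight $W(\gamma)=e^{\langle\xi,[\gamma]\rangle-pl(\gamma)}$.

**Lemma 4.** *We have $\sum_{l(\gamma)\le t}W(\gamma)\le e^{C\Lambda}\log(2+t)$. Among orbits of length at least $t$, the exceptional prime orbits (in $M$ or in the suspension) and the non-prime orbits of the suspension have total weight at most $e^{C\Lambda}\exp(-te^{-C\Lambda})$.*

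*Proof.* For a fixed $n_0$, every point has at least two preimages under $\sigma^{n_0}$, one of which begins with $\mathbf w_*$. Each has weight at least $e^{-C\Lambda}$. Hence each term of (4) is at most $e^{C\Lambda}\exp(-ne^{-C\Lambda})$, and so is the subsum over words omitting $\mathbf w_*$.

The second bound handles exceptional orbits in the suspension. For a non-prime orbit, apply (4) to the first period and the first bound to the remaining periods, which make up at least half of the word.

To an exceptional orbit in $M$, assign a word coding one period. This word determines the weight up to a factor $e^{C\Lambda}$. By expansivity [3], the orbit is determined by the word, boundedly many further symbols at each end, and its length to a fixed precision. So each word arises boundedly often, and the same bound applies.

Finally, by (4), the prime $\sigma$-orbits of period $n$ have total weight at most $e^{C\Lambda}/n$. This gives the first claim. ∎

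For other explicit versions of the spectral gap used in the next lemma, see [21].

**Lemma 5.** *There is $\epsilon_1\ge e^{-C\Lambda}$ with the following properties. The function $\mathfrak p$ is holomorphic for $|z-\xi|\le c\epsilon_1$, with first derivatives $O(1)$ and second and third derivatives at most $e^{C\Lambda}$. For such $z$, the operator $\mathcal L_{\mathfrak p(z),z}$ has eigenvalue $1$, and*
$$\|(1-\mathcal L_{s,z})^{-1}\|\le e^{C\Lambda}/|s-\mathfrak p(z)|\qquad\text{for }|s-p|\le\epsilon_1.$$

*Proof.* Any two points have preimages of order $n_0$ in a common $1$-cylinder, with weights at least $e^{-C\Lambda}$. Pair the further preimages of order $m$ by their prefixes. Bounded distortion gives, for real $w$,
$$\operatorname{osc}(\mathcal L^{m+n_0}w)\le(1-\omega)\operatorname{osc}(w)+\alpha^m\operatorname{Lip}(w),\qquad\omega=e^{-C\Lambda}.$$
For $\mathcal L$, we may replace $\|w\|_\infty$ by $\operatorname{osc}(w)$ in (5). Choose $m=O(\Lambda)$ with $\alpha^m\le\omega/8K$. Then $\mathcal L^{m+n_0}$ contracts the seminorm $\operatorname{osc}(w)+(\omega/2K)\operatorname{Lip}(w)$ by the factor $1-\omega/2$. If $\mu$ is the equilibrium state of $\psi$, it follows that
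$$\|\mathcal L^nw-\mu(w)\|\le e^{C\Lambda}\exp(-ne^{-C\Lambda})\|w\|.$$

Near $(p,\xi)$ we have $\|\mathcal L_{s,z}-\mathcal L\|\le C\Lambda(|s-p|+|z-\xi|)$. Analytic perturbation theory therefore applies on a polydisc of radius $e^{-C\Lambda}$. It gives a simple holomorphic eigenvalue $\lambda(s,z)$ with $|\lambda|\le2$. Its projection $\Pi$ and the operator $(1-\mathcal L_{s,z})^{-1}(1-\Pi)$ have norm at most $e^{C\Lambda}$.

At the centre, $\partial_s\lambda=-\mu(r)\le-c$ and $\nabla_z\lambda=\mu(f)=O(1)$. By Cauchy's estimates, these derivatives are almost constant on a smaller polydisc of radius $e^{-C\Lambda}$. The implicit function theorem now gives the continuation of $\mathfrak p$, and $|1-\lambda(s,z)|\ge c|s-\mathfrak p(z)|$. Cauchy's estimates bound the higher derivatives. ∎

**Lemma 6.** *Let $\Theta>0$ and $R=e^{C\Lambda\log(2+|b|)}\,\Theta^{-2}\log(2/\Theta)$. For real $a$ with $|a|\le1/R$,*
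$$\|(1-\mathcal L_{p+a+ib,\xi+i\theta})^{-1}\|\le R.$$
*Moreover, the eigenvalues of $\nabla^2\mathfrak p(\xi)$ lie between $e^{-C\Lambda}$ and $e^{C\Lambda}$.*

*Proof.* Write $\mathcal L'=\mathcal L_{p+ib,\xi+i\theta}$ and $\ell=\log(2+|b|)$. Changing $a$ perturbs $\mathcal L'$ by $O(K|a|)$, so it suffices to treat $a=0$. The essential spectral radius of $\mathcal L'$ is at most $\alpha$. Thus $1-\mathcal L'$ is Fredholm of index zero, and we need only bound it below.

Suppose that $\|w\|_\infty=|w(y)|=1$ and $\epsilon=\|(1-\mathcal L')w\|$. By (5), $\|w\|\le C(K+\epsilon)$, so we may assume $\epsilon\le1$ and $\|w\|\le CK$. Since $|w(y)-\mathcal L'^Nw(y)|\le N\epsilon$, expanding the square gives
$$\sum_{\sigma^Ny'=y}e^{S_N\psi(y')}\,\big|w(y)-e^{iS_N\chi(y')}w(y')\big|^2\le2N\epsilon\qquad(N\ge1).\tag{6}$$

Let $x=\mathbf u^\infty$, of period $n$, be given by Lemma 3. Choose $m\ge1$ with $(m+1)n\le C\ell$ such that $|b|\alpha^{mn}$ is at most a sufficiently small multiple of $\Theta$. Put $y_1=\mathbf u^m\mathbf cy$ and $y_2=\mathbf u^{m+1}\mathbf cy$, where $\mathbf c$ is a connecting word of bounded length. These preimages of $y$ have weight at least $e^{-C\Lambda\ell}$.

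Let $\mathbf a$ range over the words of length $q$ which may precede $\mathbf u$. For $j=1,2$, the numbers $e^{S_q\psi(\mathbf ay_j)}$ form probability vectors, and these two vectors agree up to a factor $e^{C\Lambda}$. Apply (6) with $N_1=q+mn+|\mathbf c|$ and $N_2=N_1+n$, and average over $\mathbf a$. We find a single word $\mathbf a$ such that
$$\big|w(y)-e^{iS_{N_j}\chi(\mathbf ay_j)}w(\mathbf ay_j)\big|\le e^{C\Lambda\ell}\sqrt{q\epsilon}\qquad(j=1,2).$$
Averaging over $\mathbf a$, instead of prescribing it, is what avoids a loss of $e^{C\Lambda q}$.

Now $|w(\mathbf ay_1)-w(\mathbf ay_2)|\le CK\alpha^q$, and the two phases differ by $S_n\chi(x)+O(|b|\alpha^{mn})$. Hence
$$c\Theta\le CK\alpha^q+e^{C\Lambda\ell}\sqrt{q\epsilon}.$$
Taking $q=\lceil C\log(2K/\Theta)\rceil$ gives $\epsilon\ge e^{-C\Lambda\ell}\Theta^2/\log(2/\Theta)$. This proves the first claim.

For small $\theta$, the operator is not invertible at $s=\mathfrak p(\xi+i\theta)$. The first claim and Taylor's theorem then give
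$$\tfrac12\langle\theta,\nabla^2\mathfrak p(\xi)\theta\rangle+e^{C\Lambda}|\theta|^3\ge|p-\operatorname{Re}\mathfrak p(\xi+i\theta)|\ge\frac{e^{-C\Lambda}|\theta|^2}{\log(2/|\theta|)}.$$
Taking $|\theta|=e^{-C'\Lambda}$ with $C'$ large proves the lower bound on the Hessian. The upper bound is in Lemma 5. ∎

We now tie $\Lambda$ to a large parameter $T$. Put $B=T^{c_0/\Lambda}$ and $\delta=B^{-1/2}$, and assume that
$$B\ge(\log T)^8.\tag{7}$$
Here $c_0$ is so small that $B$, and the factor $e^{C\Lambda\log(2+B)}$ in Lemma 6, are at most $T^{1/100}$. By (7), $e^{C\Lambda}=T^{o(1)}$ for every fixed $C$, and $\Lambda\delta\le B^{-3/8}$.

Let $m=\lceil\log T\rceil$, and let $\kappa$ be the $m$-fold convolution of the uniform probability density on $[-\delta/m,\delta/m]$. Then $\kappa$ is supported in $[-\delta,\delta]$ and $\kappa\le T$. For $\operatorname{Re}s=O(\Lambda)$, the transform $\tilde\kappa(s)=\int\kappa(t)e^{st}dt$ is bounded by $2\min\{1,(m/\delta|s|)^m\}$. As $m/\delta B\le B^{-1/4}$, the part of $\tilde\kappa$ with $|\operatorname{Im}s|\ge B$ is $O(T^{-\infty})$, both pointwise and in $L^1$ on vertical lines. Define
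$$\mathcal N(t,z)=\sum_\gamma l(\gamma)\,\kappa(l(\gamma)-t)\,e^{\langle z,[\gamma]\rangle}.$$

**Proposition 1.** *Let $z=\xi+i\theta$ with $\theta\in[-\pi,\pi]^k$.*

(a) *If $|\theta|\le T^{-2/5}$ and $T^{1/3}/2\le t\le2T$, then $\mathcal N(t,z)=\tilde\kappa(\mathfrak p(z))e^{t\mathfrak p(z)}+O(T^{-\infty}e^{tp})$.*

(b) *If $|\theta|\ge T^{-2/5}$ and $T/2\le t\le2T$, then $\mathcal N(t,z)=O(T^{-\infty}e^{tp})$.*

*Proof.* Put
$$\eta(s,z)=\sum_{n\ge1}\sum_{\sigma^nx=x}r(x)e^{\langle z,S_nf(x)\rangle-sS_nr(x)}.$$
By (4), this converges for $\operatorname{Re}s>p$ and is $O(T^2)$ on $\operatorname{Re}s=p+1/T$. Laplace inversion and Lemma 4 give
$$\mathcal N(t,z)=\frac1{2\pi i}\int_{p+1/T-iB}^{p+1/T+iB}\eta(s,z)\tilde\kappa(s)e^{st}\,ds+O(T^{-\infty}e^{tp}).$$

To continue $\eta$ we use Ruelle's telescoping argument [18]. For each word $\mathbf a$ choose $x_{\mathbf a}\in[\mathbf a]$, equal to $\mathbf a^\infty$ when this is admissible. The $n$th term of $\eta$ is then $\sum_{|\mathbf a|=n}\mathcal L_{s,z}^n(r1_{[\mathbf a]})(x_{\mathbf a})$.

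Put $D_{\mathbf a}w=w(x_{\mathbf a})-w(x_{\mathbf a'})$, where $\mathbf a'$ is $\mathbf a$ without its last letter. The second term is omitted if $|\mathbf a|=1$. Telescoping in the length of the word and summing over $n$ gives
$$\eta(s,z)=\sum_{j\ge1}\sum_{|\mathbf a|=j}D_{\mathbf a}(1-\mathcal L_{s,z})^{-1}\mathcal L_{s,z}^j(r1_{[\mathbf a]}).$$
Here $\|D_{\mathbf a}\|\le\alpha^{j-1}$. When $\operatorname{Re}(s,z)$ is within a small constant of $(p,\xi)$, bounded distortion and (4) give
$$\sum_{|\mathbf a|=j}\|\mathcal L^j_{s,z}(r1_{[\mathbf a]})\|\le(1+|\operatorname{Im}s|)e^{C\Lambda}\alpha^{-j/2}.$$
So $\eta$ continues with the resolvent, and
$$|\eta(s,z)|\le(1+|\operatorname{Im}s|)\,e^{C\Lambda}\,\|(1-\mathcal L_{s,z})^{-1}\|.$$
In the region of Lemma 5, its only singularity is an at most simple pole at $s=\mathfrak p(z)$. The residue is holomorphic in $z$ and equals $1$ for real $z$ [12, Chapter 6], so it is always $1$.

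For (a), move the contour to $\operatorname{Re}s=p-T^{-1/4}$. Use Lemma 5 for $|\operatorname{Im}s|\le\epsilon_1/2$. Elsewhere use Lemma 6, in which $R\le T^{1/100+o(1)}$. We cross only the pole $\mathfrak p(z)=p+O(T^{-2/5})$.

For (b), Lemma 6 applies throughout with $R\le T^{9/10}$. We move to $\operatorname{Re}s=p-T^{-9/10}$ and cross no pole.

In both cases $\eta=O(T^2)$ on the new contour. The vertical side is negligible because of $e^{st}$, and the horizontal sides because of $\tilde\kappa$. ∎

## 3. Proof of Theorems 1 and 2

Let $\beta$ be as in Theorem 1 and take $\Lambda=1+2h/d$. By Lemma 1, Section 2 applies to both $\xi$ and $-\xi$. Condition (7) holds if $C_0$ is large, and then $\Lambda\delta\le T^{-cd}$. Write
$$t_0=\tau T,\qquad x(t)=\beta-Tv_++tv_-=(t-t_0)v_-,\qquad Q(t)=TV_++tV_-.$$
By Lemma 6, the eigenvalues of $Q(t)$ are $T^{1+o(1)}$ for $0\le t\le2T$. Note also that $t_0$ maximises $tp_-$ on $[0,T]$.

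Our first lemma counts pairs with prescribed lengths. Suppose that $|u-T|\le2\log^2T$, that $T^{1/3}/2\le t\le2T$, and that $l(\gamma_0)\le T^{1/3}$. Set
$$J(u,t)=e^{\langle\xi,\beta\rangle-up_+-tp_-}\sum_{[\gamma]-[\gamma']=\beta}l(\gamma)l(\gamma')\kappa(l(\gamma)-u)\kappa(l(\gamma')-t),$$
$$J(u,\gamma_0)=e^{\langle\xi,\beta+[\gamma_0]\rangle-up_+}\sum_{[\gamma]=\beta+[\gamma_0]}l(\gamma)\kappa(l(\gamma)-u).$$

**Lemma 7.** *We have*
$$J(u,t)=(1+O(\Lambda\delta))\,G(t)+O(T^{-k/2-1/16}).$$
*If $|x(t)|\ge T^{0.51}$, then $J(u,t)$ and $G(t)$ are both $O(T^{-\infty})$. The same statements hold for $J(u,\gamma_0)$, with $t=0$.*

*Proof.* With $z=\xi+i\theta$, orthogonality gives
$$J(u,t)=\frac{e^{-up_+-tp_-}}{(2\pi)^k}\int_{[-\pi,\pi]^k}\mathcal N(u,z)\,\mathcal N(t,-z)\,e^{-i\langle\theta,\beta\rangle}d\theta.$$
By Lemma 4,
$$\mathcal N(t,\zeta)\le T^3e^{t\mathfrak p(\zeta)}\qquad\text{for real }\zeta\text{ with }|\zeta|\le\Lambda.\tag{8}$$
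So the range $|\theta|\ge T^{-2/5}$ is negligible, by Proposition 1(b).

In the remaining range we use Proposition 1(a) for both factors. By Lemma 5,
$$u\mathfrak p(z)+t\mathfrak p(-z)-i\langle\theta,\beta\rangle=up_++tp_--i\langle\theta,x(t)\rangle-\tfrac12\langle\theta,Q(t)\theta\rangle+O(T^{-1/5+o(1)}).$$
Also $\tilde\kappa(\mathfrak p(\pm z))=\tilde\kappa(p_\pm)+O(|\theta|)$ and $\tilde\kappa(p_\pm)=1+O(\Lambda\delta)$. The Gaussian factor has integral $T^{-k/2+o(1)}$, and its tail beyond $T^{-2/5}$ is negligible. Fourier inversion gives the first claim.

For $J(u,\gamma_0)$, the second factor is replaced by $e^{-i\langle\theta,[\gamma_0]\rangle}=1+O(T^{-1/15})$, and the same calculation applies.

Now let $|x(t)|\ge T^{0.51}$. The bound on $G(t)$ is clear. Let $\zeta$ have length $T^{-1/2}$ and the direction of $x(t)$. By positivity and (8),
$$J(u,t)\le e^{-up_+-tp_--\langle\zeta,\beta\rangle}\mathcal N(u,\xi+\zeta)\mathcal N(t,-\xi-\zeta)\le T^6\exp\big(-\langle\zeta,x(t)\rangle+T^{o(1)}\big).$$
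This is $O(T^{-\infty})$, since $\langle\zeta,x(t)\rangle\ge T^{0.01}$. The argument also covers $J(u,\gamma_0)$, because $\langle\zeta,[\gamma_0]\rangle=o(1)$. ∎

Let $\nu$ be the measure $e^{tp_-}dt/t$ on $[T^{1/3},T]$, together with an atom at $0$ of mass $\sum_{l(\gamma)\le T^{1/3}}e^{-\langle\xi,[\gamma]\rangle}$. The large bracket in (3) is $\int G\,d\nu$. To compare it with the errors in Lemma 7, put
$$I_-=\{t:|x(t)|\le T^{0.49}\},\qquad I_+=\{t:|x(t)|\le2T^{0.51}\}.$$

**Lemma 8.** *We have $\nu(I_+)\le T^{0.02+o(1)}\nu(I_-)$ and $\nu(I_-)\ge T^{-2}e^{t_0p_-}$.*

*Proof.* The intervals $I_\pm$ have centre $t_0$. Their radii, which may be infinite, satisfy $R_+=2T^{0.02}R_-$ and $R_-\ge cT^{0.49}$. By Lemma 4,
$$\nu([0,t])\le T^{o(1)}\max\{1,e^{tp_-}\}\qquad(T^{1/3}\le t\le T).\tag{9}$$
Suppose that $p_-\le0$ and $t_0\le R_-$. Then $I_-$ contains the atom, whose mass is at least $e^{-C\Lambda}$, and both claims follow from (9).

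Otherwise $t_0\ge cT^{0.49}$, and either $p_-=0$, or $p_->0$ and $t_0=T$. Put $R=\min\{R_-,t_0/2\}$ and
$$m_0=\frac1{t_0}\int_{t_0-R}^{t_0}e^{tp_-}dt\le\nu(I_-).$$
The second claim follows, as $p_-=O(\Lambda)$.

If $R_+\le t_0/2$, monotonicity of $e^{tp_-}$ gives $\nu(I_+)\le3(R_+/R_-)m_0$. If $R_+>t_0/2$, then $t_0/R\le4T^{0.02}$. In this case $\nu([t_0/2,t_0])\le(t_0/R)m_0$. By (9), the remaining mass of $\nu$ is at most $T^{o(1)}e^{t_0p_-/2}\le T^{o(1)}(t_0/R)m_0$. ∎

*Proof of Theorem 1.* On $I_-\cap[0,T]$ we have $G\ge T^{-k/2-o(1)}$. So Lemma 8 gives
$$T^{-k/2-1/16}\nu(I_+)+O(T^{-\infty})e^{t_0p_-}=O(T^{-1/25})\int G\,d\nu.\tag{10}$$
The number of pairs with $l(\gamma)\le T-\log^2T$ is at most
$$e^{-\langle\xi,\beta\rangle}\sum_{l(\gamma)\le T-\log^2T}e^{\langle\xi,[\gamma]\rangle}\sum_{l(\gamma')\le T'}e^{-\langle\xi,[\gamma']\rangle}=O(T^{-\infty})\,e^{Tp_++t_0p_--\langle\xi,\beta\rangle},$$
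by Lemma 4 and $p_+\ge h$. By (10), these pairs may be ignored.

For the others, use
$$\int_{a+\delta}^{a'-\delta}\kappa(l-t)\,dt\le1_{(a,a']}(l)\le\int_{a-\delta}^{a'+\delta}\kappa(l-t)\,dt.$$
Apply this to $l(\gamma)\in(T-\log^2T,T']$ and to $l(\gamma')\in(T^{1/3},T']$. In the integrands, $l/t=1+O(T^{-1/3})$. Up to such a factor, the count lies between two expressions of the form
$$e^{-\langle\xi,\beta\rangle}\int\frac{e^{up_+}}u\left(\sum_{l(\gamma_0)\le T^{1/3}}e^{-\langle\xi,[\gamma_0]\rangle}J(u,\gamma_0)+\int J(u,t)\frac{e^{tp_-}}t\,dt\right)du.\tag{11}$$
The limits of integration are within $2\delta$ of $T-\log^2T$ and $T$ for $u$, and of $T^{1/3}$ and $T$ for $t$.

If the limits for $t$ were exactly $T^{1/3}$ and $T$, then Lemma 7 with (9) and (10) would show that the bracket in (11) is
$$\big(1+O(\Lambda\delta+T^{-1/25})\big)\int G\,d\nu.$$
Moving a limit by $2\delta$ preserves this estimate. If $|x(t)|\ge\frac32T^{0.51}$ at that limit, the change is $O(T^{-\infty})e^{t_0p_-}$. Otherwise the $1/\Lambda$-neighbourhood of the limit lies in $I_+$. There $(\log G)'=o(1)$, and $e^{tp_-}/t$ varies by a bounded factor. So the change is $O(\Lambda\delta)\big(\int G\,d\nu+T^{-k/2-1/16}\nu(I_+)\big)$.

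Finally,
$$\int\frac{e^{up_+}}u\,du=\frac{e^{Tp_+}}{Tp_+}\big(1+O(\Lambda\delta+T^{-1}\log^2T)\big).$$
Since $\Lambda\delta\le T^{-cd}$ and $d$ is bounded, (3) follows. ∎

*Proof of Theorem 2.* We have $TH(\beta/T)=Tp_++t_0p_--\langle\xi,\beta\rangle$ and $G(t_0)=(2\pi T)^{-k/2}(\det V)^{-1/2}$. Also $G\le T^{o(1)}G(t_0)$ on $[0,T]$. It remains to evaluate $\int G\,d\nu$.

In case (i), the range $t\le T-\log^2T$ is negligible by (9). In the remaining range, $G(t)/t=(1+O(T^{-1/2}))G(T)/T$.

In case (iii), the integral in (3) is negligible. So is the tail of the series for $\mathcal K$, by Lemma 4.

For case (ii), note first that $0\in\mathcal B_\phi$ implies $\mathfrak p>0$. Indeed, it implies $\mathfrak p\ge0$. A zero would then be a critical point, where $\mathfrak p$ equals the positive entropy of an equilibrium state. So here $0\notin\mathcal B_\phi$ and $|v_-|\ge c$. Only $|t-t_0|\le CT^{0.51}$ contributes. There we may replace $Q(t)$ by $TV$, and $1/t$ by $1/t_0$, with relative error $O(T^{-1/3})$. The resulting Gaussian integral equals $\mathcal K\,G(t_0)$.

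If $0\in\operatorname{int}\mathcal B_\phi$, then $\mathfrak p$ is positive and proper, so it has a positive minimum. If $0\notin\mathcal B_\phi$, then $\mathfrak p$ takes both signs. Every $(\xi,\tau)$ allowed in (2) gives an interior point of $\mathcal D_\phi$ with minimiser $\xi$. In each case the parameters contain a $k$-manifold, which (2) maps continuously and injectively to $\mathbb R^k$. Its image is therefore open. ∎

*Proof of the corollaries.* Near $\rho=0$ we are in case (i), and $H$ is analytic and even. Hence $H(\rho)=2h-\|\rho\|^2/4+O(|\rho|^4)$. At $\rho=0$ the constant in Theorem 2 is $(4\pi)^{-k/2}h^{-2}(\det\nabla^2\mathfrak p(0))^{-1/2}=\mathcal C(\phi)$. This gives Corollary 1.

For a geodesic flow, $\mathcal B_\phi$ is the unit ball of the stable norm, and reversing time shows that $\mathfrak p$ is even. So $\mathcal D_\phi=2\mathcal B_\phi$, $p_+=p_-\ge h$ and $v_-=-v_+$. Case (i) gives Corollary 2. ∎

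## 4. Proof of Theorem 3

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\mathbb T^2$, with leading eigenvalue $\lambda$. It has one fixed point and at most $\lambda^n$ points of period $n$. Its mapping torus has $H_1=\mathbb Z$.

If $g$ is $C^1$ (or $C^\infty$) and $|g|<1/2$, there is a time change of the suspension flow, of the same regularity, with return time $1+g$. It is a transitive Anosov flow. An orbit $\gamma$ of period $n$ under $A$ has $[\gamma]=n$ and $l(\gamma)=n+g(\gamma)$, where $g(\gamma)$ is the sum of $g$ over the orbit. Adding a coboundary to $g$ does not change these lengths.

We shall arrange that, at a sequence of scales, most of the relevant lengths lie in a lattice. Nested subshifts are used to control low temperature behaviour in a similar spirit in [6]. By a *horseshoe* we mean a closed invariant set on which $A$ is conjugate to a mixing subshift of finite type with positive entropy. Every horseshoe properly contains horseshoes of arbitrarily small entropy.

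**One step of the construction.** Suppose that $g\ge0$ is smooth, vanishes near a horseshoe, and is cohomologous to a function of modulus less than $1/2$. Make the following choices.

- Inside the horseshoe, take horseshoes $X'\subsetneq X$, where $X$ has entropy less than $(\log\lambda)/40$.
- Take a smooth $v:\mathbb T^2\to[0,1]$, supported in a small disc, which takes only the values $0$ and $1$ near $X$, vanishes near $X'$, and does not vanish identically on $X$.
- Partition $X$ into small cylinders $X^i$ of equal depth. Take disjoint neighbourhoods $U^i$ such that $AU^i$ meets $U^j$ only if $AX^i$ meets $X^j$, and $v$ is constant near each $\overline{U^i}$. Put $U=\bigcup U^i$.
- Put $g_0=g+g_1$, where $g_1\ge0$ is smooth, as small as we please, zero near $X$ and positive off $U$.

Partition the complement of $U$ into finitely many small sets. Together with the $U^i$, these give each point an itinerary. The itinerary for times $|i|\le m$ determines the point up to $O(\lambda^{-m})$.

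Let $P_j$ be the pressure of $-jv$ on $X$. Then $P_1>P_2>0$, because equilibrium states have full support and $v=0$ on $X'$.

From now on, constants may depend on these choices but not on the integer $L$, which tends to infinity. We shall use smooth functions $g'\ge0$, cohomologous to functions of modulus less than $1/2$, such that
$$Lg'=v\ \text{ near }X,\qquad Lg'\ge v\ \text{ on }U,\qquad g'\ge c\ \text{ off }U.\tag{12}$$
In particular $g'$ vanishes near $X'$, so the step can be repeated.

A periodic orbit not in $X$ must leave $U$. Classify itineraries by the set of times spent off $U$. With weights $e^{-jLg'}$, each such time contributes at most $Ce^{-cL}$, and each stay of length $t$ in $U$ contributes at most $Ce^{tP_j}$. Hence
$$\sum_{A^nx=x,\ x\notin X}e^{-jLS_ng'(x)}\le e^{nP_j}\big((1+Ce^{-cL})^n-1\big)\qquad(j=1,2).\tag{13}$$

**Lemma 9.** *Let $P\in[P_1,\log\lambda]$, $R\ge1$ and $N\in\mathbb N$ depend on $L$, with $L+\log R=o(N)$. Suppose that*
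$$\sum_{[\gamma]=N}e^{-Lg'(\gamma)}\ge\frac{2e^{NP}}R,\qquad\sum_{[\gamma]=n,\ Lg'(\gamma)\notin\mathbb Z}e^{-Lg'(\gamma)}\le\frac{e^{nP}}{RN^3}\quad(N\le n\le2N).\tag{14}$$
*Then, for large $L$ and the lengths defined by $g'$, there is $T\in[N,2N]$ with $T-N\asymp N/L$ and $\pi_2^{N-1}(T)>2\pi_2^{N-1}(T-)$.*

*Proof.* Write $F=\pi_2^{N-1}$. A pair which it counts has $[\gamma]=N+j$ and $[\gamma']=j+1$ for some $j\ge0$. Since $[\gamma]\le l(\gamma)\le\frac32[\gamma]$ for every orbit, the condition on $l(\gamma')$ is automatic when $T\le2N$. Write $F=F_0+F_1$, where $F_0$ counts the pairs with $l(\gamma)\in L^{-1}\mathbb Z$.

Choose $T\in L^{-1}\mathbb Z\cap[N,2N]$ to maximise $F_0(T)e^{-L(T-N)}$, and call the maximum $m_*$. Taking $\gamma'$ to be the fixed point, (14) gives $m_*\ge e^{NP}/(2RLN)$. On the other hand,
$$F_1(T)e^{-L(T-N)}\le\sum_{j=0}^N\lambda^{j+1}e^{-Lj}\frac{e^{(N+j)P}}{RN^3}=o(m_*).$$
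By maximality, $F_0(T-)=F_0(T-1/L)\le e^{-1}F_0(T)$. So $F(T-)\le(e^{-1}+o(1))F(T)$.

The same summation, with $2L$ in place of $L$ and using (13), gives $F(T)e^{-2L(T-N)}\le e^{N(P_2+o(1))}$. Also $F(T)e^{-L(T-N)}\ge m_*\ge e^{N(P_1-o(1))}$. Dividing, we get $L(T-N)\ge N(P_1-P_2-o(1))$. The upper bound on $T-N$ follows from $m_*\ge1$ and $F(T)\le e^{CN}$. ∎

**The $C^\infty$ case.** Take $g'=g_0+v/L$, which satisfies (12). Put $P=P_1$, $N=\lfloor e^{cL/6}\rfloor$ and $R=4N$, with $c$ as in (13). The orbits in $X$ contribute $(1+o(1))e^{NP_1}/N$ to the first sum in (14). They all have $Lg'(\gamma)\in\mathbb Z$, so (13) bounds the second sum by $O(e^{nP_1}N^{-5})$. Lemma 9 applies, and
$$1-\frac{N-1}T\asymp\frac1L\asymp\frac1{\log T}.\tag{15}$$

**The $C^1$ case.** Here we also make the lengths of short excursions from $X$ lie in the lattice. Let $m=\lceil\log L/\log\lambda\rceil$ and
$$Y=\Big\{x:\ \sum_{|i|\le m}g_0(A^ix)\le a\log L\Big\},$$
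where $a>0$ is a small constant.

**Lemma 10.** *If $a$ is small enough, there is a smooth $g'\ge0$ which satisfies (12), takes values in $L^{-1}\mathbb Z$ on $Y$, and has $\|g'-g_0\|_\infty=O(L^{-1/2})$. Moreover,*
$$g'=g_0+\tilde w+E\circ A-E,\qquad\|\tilde w\|_{C^1}+\|E\|_\infty=O(L^{-1/8}).$$

*Proof.* A point of $Y$ is off $U$ at no more than $Ca\log L$ of the times $|i|\le m$. By the choice of $X$, the number of possible itineraries is at most
$$\sum_{q\le Ca\log L}\binom{2m+1}qC^{q+1}L^{1/20}\le L^{1/10}$$
when $a$ is small. So $Y$ is covered by $L^{1/10}$ sets of diameter $O(1/L)$.

Use a fixed partition of unity to write $g_0$ as a finite sum of non-negative functions supported in small discs. Let $w$ be one of these, or $v/L$. Near its support, use linear coordinates $(u,s)$ along the unstable and stable directions.

Since $L^{1/10}L^{-5/8}=o(L^{-1/2})$, some translate of $L^{-1/2}\mathbb Z$ is at distance at least $L^{-5/8}$ from the $u$-coordinates of the points of $Y$ in the chart. Smooth the indicator functions of its complementary intervals. This gives a partition of unity $\chi_i(u)$, with derivatives $O(L^{5/8})$, which takes only the values $0$ and $1$ on $Y$. Construct $\hat\chi_j(s)$ in the same way. With $u_i,s_j$ the midpoints of the intervals, put
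$$w^\flat(u,s)=\sum_{i,j}\frac{\lfloor Lw(u_i,s_j)\rfloor}L\,\chi_i(u)\hat\chi_j(s).$$
Let $g'$ be the sum of the functions $w^\flat$. For large $L$ we have $(v/L)^\flat=v/L$ on $U$, while the other summands are non-negative and vanish near $X$. This gives all the claims except the last.

For that, write $w^\flat-w=w_1+w_2+w_3$, where
$$w_1=\sum_{i,j}\big(w(u_i,s_j)-w(u,s_j)\big)\chi_i(u)\hat\chi_j(s),\qquad w_2=\sum_j\big(w(u,s_j)-w(u,s)\big)\hat\chi_j(s),$$
and $w_3$ is the rounding error. We have $\|w_3\|_{C^1}=O(L^{-3/8})$ and $|w_1|+|w_2|=O(L^{-1/2})$. Also
$$|\partial_uw_1|+|\partial_sw_2|=O(L^{1/8}),\qquad|\partial_sw_1|+|\partial_uw_2|=O(L^{-3/8}).$$
For $\partial_sw_1$ we used $\sum_j\hat\chi_j'=0$ to replace the coefficients by second differences of $w$, which are $O(1/L)$.

Choose $q$ with $\lambda^q\asymp L^{1/4}$. Then $w_1\circ A^{-q}$ and $w_2\circ A^q$ have $C^1$ norm $O(L^{-1/8})$. They differ from $w_1$ and $w_2$ by coboundaries of functions of size $O(L^{-1/2}\log L)$. Summing over $w$ completes the proof. ∎

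Let $P\in[P_1,\log\lambda]$ be the pressure of $-Lg'$ on $\mathbb T^2$. By Lemma 10, the Birkhoff sums of $g'$ have distortion bounded independently of $L$. Bowen's estimates [5], whose constants are exponential in the distortion and the supremum norm, therefore give
$$\sum_{A^nx=x}e^{-LS_ng'(x)}\ge e^{nP-CL},\qquad\sum_{x\in\mathcal E}e^{-LS_ng'(x)}\le e^{nP+CL}.\tag{16}$$
Here $\mathcal E$ is any $(n,\epsilon_0)$-separated set and $\epsilon_0$ is an expansivity constant.

Take $N=\lfloor L^{aL/5}\rfloor$ and $R=Ne^{C'L}$, with $C'$ large. By (13) with $j=2$, points of smaller least period contribute at most $e^{N(P_2+o(1))/2}$ to the first sum in (16) with $n=N$. This gives the first inequality in (14).

An orbit with $Lg'(\gamma)\notin\mathbb Z$ contains a point $x\notin Y$, and then $\sum_{|i|\le m}g'(A^ix)\ge a\log L-1$. There are at most $L^C$ itineraries for these $2m+1$ times. Distinct points of period $n$ which share one of them are separated during the rest of the period. By (16), the second sum in (14) is therefore at most
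$$e^{nP-aL\log L+CL}\le\frac{e^{nP}}{RN^3}.$$
So Lemma 9 applies. Since $\log T\asymp L\log L$,
$$1-\frac{N-1}T\asymp\frac1L\asymp\frac{\log\log T}{\log T}.\tag{17}$$

*Proof of Theorem 3.* Start with a small smooth $g^{(0)}\ge0$ which vanishes near a horseshoe and is positive at the fixed point. Repeating the step gives functions $g^{(n)}$, nested horseshoes on which they vanish, and numbers $T_n$ and $\beta_n=N_n-1$. By (17), or by (15) in the smooth case, we may take $L$ so large at each step that $T_n\ge n$ and
$$2\Psi(T_n)\le1-\beta_n/T_n\le1/n.$$

Each $g^{(n)}$ is cohomologous to a smooth function $\tilde g^{(n)}$, and $\tilde g^{(n+1)}-\tilde g^{(n)}$ can be made as small as we like in $C^1$. In the smooth case it can be made small in $C^{n+1}$. We may therefore arrange that $\tilde g^{(n)}$ converges, in $C^1$ or $C^\infty$ respectively, to a function $g$ with $|g|<1/2$ which is positive at the fixed point, and that
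$$2T_n\|g-\tilde g^{(n)}\|_\infty<e^{-T_n}\quad\text{for all }n.$$

Let $\phi$ have return time $1+g$. Every invariant measure gives $g$ a non-negative integral. The integral is zero for measures on the intersection of the horseshoes, and positive for the fixed point. So $\mathcal B_\phi\subset(0,1]$ is a non-trivial interval containing $1$. Hence $\mathcal D_\phi=[-1,1]$ and $d(\beta_n/T_n)\ge\Psi(T_n)$.

Passing from $g^{(n)}$ to $g$ changes the length of each orbit of period at most $2T_n$ by less than $e^{-T_n}$, and longer orbits are not counted. The jump given by Lemma 9 therefore yields the required inequality. ∎

*Remark.* These examples also violate (3) in its basic form $T'=T$. We may assume that $\Psi\ge(\log T)^{-2}$, so that $\Lambda=O(\log^2T)$. Since $\beta_n/T_n\to1$, we have $p_-\to-\infty$. By Lemma 4, the main term of (3) is then asymptotic to the expression in Theorem 2(iii). By Lemma 6, changing $T$ by $2e^{-T}$ moves $\xi$ by at most $e^{C\Lambda-T}$. By Lemmas 4 and 5, this changes the expression by a factor $1+o(1)$, whereas the count more than doubles.
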